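\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Desingularizations of rational curves on $V_5$]{Desingularizations of Kontsevich's compactification of rational curves in $V_5$ in every degree}
\author{Claude}
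\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_5$ be the quintic del Pezzo threefold. Chung constructed a small orbifold desingularization of the Kontsevich compactification of twisted cubics in $V_5$. We construct an orbifold desingularization in every degree $d$, as the barycentric subdivision of a moduli space of logarithmic maps. For $d\ge3$ we prove that a small one exists if and only if $d\le4$. As a corollary, we obtain the intersection cohomology of the space of rational quartics.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Kontsevich spaces of rational curves in $V_5$}
We work over $\CC$. Let $X=V_5=\mathrm{Gr}(2,5)\cap\PP^6$, and let $\cM_d$ be the stack of genus zero stable maps to $X$ of degree $d$. For $d\ge2$ it has two irreducible components, both of dimension $2d$ (\cite[Theorem 7.9]{LT19}, \cite{FGP19}). One of them, $\cN_d$, consists of the covers of lines. The other is the closure of the locus of smooth rational curves. Its coarse space $\bM_d$ is the \emph{Kontsevich compactification}.

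By a \emph{desingularization} of $\bM_d$ we mean a projective birational morphism from a variety with at most finite quotient singularities. It is \emph{small} if, for every $n>0$, the locus where the fibers have dimension $\ge n$ has codimension $>2n$.

Chung \cite[Theorem 1.2 and Corollary 5.1]{Chu19} desingularized $\bM_3$ by two weighted blow-ups of the Simpson space $\mathrm{Gr}(2,5)$, and used smallness to find the intersection cohomology of $\bM_3$. In higher degree, $\bM_d$ is known to be unirational \cite{FGP19}. Some of its birational models have also been described. The Hilbert scheme of rational quartics is a Grassmannian bundle over $\PP^2$ \cite{CKK}, and the principal component of a Bridgeland moduli space of rational quintics has a small resolution \cite{Fu26}. We know of no earlier explicit desingularization of $\bM_d$ for any $d\ge4$.

\subsection{Results}
The group $G=\mathrm{SL}_2$ has an open orbit on $X$, whose complement $D$ is a surface with a cuspidal edge. Three blow-ups along curves give a log resolution $Y\to X$ of $D$. Let $\cK_d$ be the stack of genus zero stable logarithmic maps to $Y$ of degree $d$, with $2d$ markings of contact order one along the strict transform of $D$ (Section \ref{sec:log}).

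\begin{theorem}\label{thmA}
For every $d\ge1$ the following hold.
\begin{enumerate}
\item The stack $\cK_d$ is logarithmically smooth.
\item The morphism $[\cK_d/\fS_{2d}]\to\cM_d$ is proper, and it is an isomorphism between dense open substacks.
\item The barycentric subdivision of the component lying over $\bM_d$ gives, on coarse spaces, a desingularization of $\bM_d$.
\end{enumerate}
\end{theorem}

The second result determines how far smallness persists.

\begin{theorem}\label{thmB}
Let $d\ge3$. Then $\bM_d$ has a small desingularization if and only if $d\le4$. For $d\ge5$, there is a subvariety of codimension two at whose general point $\bM_d$ is normal and has a non-rational singularity. This singularity is resolved by one blow-up, with exceptional fiber a smooth curve of genus $1+2^{d-4}(d-5)$.
\end{theorem}

\begin{corollary}\label{corIP}
The intersection Poincar\'e polynomial of $\bM_4$ is
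\[
1+7t^2+28t^4+58t^6+76t^8+58t^{10}+28t^{12}+7t^{14}+t^{16}.
\]
\end{corollary}

Along the way we answer \cite[Question 4.5]{Chu19}: the two components of $\cM_d$ meet exactly in the covers of non-free lines (Proposition \ref{branches}). We do not compute the intersection cohomology for $d\ge5$, and our constructions do not pass through the Simpson space.

Modular desingularizations of stable map spaces go back to \cite{VZ08}, and logarithmic methods were applied to them in \cite{RSW19}. In genus zero, logarithmic maps are unobstructed when the logarithmic tangent bundle is globally generated, as in \cite{CZ14,Ran17}. This fails for $Y$, and we remove the obstructions by deforming the source curve. Theorem \ref{thmB} rests on explicit equations for an open part of $\cM_d$. We obtain them by projection and interpolation, as Fanelli, Gruson and Perrin \cite{FGP19} did for general curves. A skew-symmetric matrix similar to the one implicit in \eqref{eqF} appears in their work.

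\subsection{Contents of the paper}
Section \ref{sec:pre} recalls the geometry of $V_5$ and derives the equations. Theorem \ref{thmA} is proved in Section \ref{sec:log}. Section \ref{sec:sing} studies the singularities along multiple covers and proves Theorem \ref{thmB} for $d\ge5$. Section \ref{sec:small} treats $d=3,4$ and proves Corollary \ref{corIP}.

\section{Preliminaries}\label{sec:pre}
\subsection{Orbits and lines}
We use the following description from \cite{MU83,FN89}. In the space of binary sextics $\sum\binom6i a_ix^{6-i}y^i$, the threefold $X$ is cut out by
\begin{gather*}
a_0a_4-4a_1a_3+3a_2^2,\qquad a_0a_5-3a_1a_4+2a_2a_3,\qquad a_0a_6-9a_2a_4+8a_3^2,\\
a_1a_6-3a_2a_5+2a_3a_4,\qquad a_2a_6-4a_3a_5+3a_4^2.
\end{gather*}
The sextics in the open orbit have distinct roots. The complement $D=\{l^5m\}$, with $l,m$ linear forms, is an anticanonical divisor. For $v\in\PP^1$, let $H_v$ be the hyperplane of sextics vanishing at $v$, and let $L_v$ be the line of those vanishing there to order $\ge5$. The $L_v$ are exactly the non-free lines. They are disjoint and cover $D$.

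We have $X\cap\{a_0=a_1=0\}=L_\infty$. Project $X\setminus L_\infty$ to the space $\PP^3$ of cubics
\[
P=a_0T^3-3a_1T^2+3a_2T-a_3 .
\]
This identifies $X\setminus H_\infty=\{a_0\neq0\}$ with the space $\A^3$ of monic cubics, and $D$ with the discriminant. The stabilizer of $\infty$ acts by affine substitutions in $T$. Eliminating $a_4$ and $a_6$ identifies $X\cap\{a_1\ne0\}$ with the hypersurface
\begin{equation}\label{eqXi}
a_0^2a_5=\Xi,\qquad \Xi=12a_1^2a_3-2a_0a_2a_3-9a_1a_2^2 .
\end{equation}
On $\{a_0=0,\ a_1=1\}$ the equation $\Xi=0$ says that $P=-3(T-\alpha)^2$ for some $\alpha$. At such a point
\begin{equation}\label{eqdXi}
d\Xi=-12(\alpha^3da_0-3\alpha^2da_1+3\alpha\,da_2-da_3).
\end{equation}

\subsection{Equations for stable maps}
Let $d\ge3$. Let $\cU_v\subset\cM_d$ be the open substack of maps $f$ which avoid $L_v$ and for which $f^*H_v$ consists of $d$ distinct smooth points $z_1,\dots,z_d$. Ordering these points gives an $\fS_d$-torsor $U\to\cU_\infty$ and a morphism $U\to\overline M_{0,d}$. Locally on $\overline M_{0,d}$, choose functions $g_j$ on the universal curve whose only pole is a simple pole along $z_j$.

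\begin{proposition}\label{chart}
Locally over $\overline M_{0,d}$, the space $U$ is the subscheme of $\overline M_{0,d}\times\A^{2d+3}$, with coordinates $a,b,c,t_j,\alpha_j$, defined by
\begin{equation}\label{eqF}
F_i=\alpha_i^3+a\alpha_i^2+b\alpha_i+c+\sum_{j\ne i}g_j(z_i)\,t_j(\alpha_i-\alpha_j)^2=0,\qquad 1\le i\le d.
\end{equation}
The corresponding map is $P=T^3+aT^2+bT+c+\sum_j t_jg_j(T-\alpha_j)^2$, with a line attached at $z_j$ whenever $t_j=0$.
\end{proposition}

\begin{proof}
First consider stable maps to $\PP^3$ which meet $\{a_0=0\}$ transversally at $d$ ordered points, at which $a_1\neq0$. The degree of a component equals the number of points $z_j$ on it. So stabilizing the pointed curve contracts only tails of degree one. These maps have no automorphisms, and they form a smooth space because $\PP^3$ is convex.

Given a monic cubic $P_0$, monic quadratics $Q_j$ and scalars $t_j$, the formula $P=P_0+\sum t_jg_jQ_j$ defines a family of such maps, on the blow-up of the universal curve along the loci $z_j\cap\{t_j=0\}$. Every map occurs exactly once, since $1,g_1,\dots,g_d$ is a basis of $H^0(\cO(\sum z_j))$. By Zariski's main theorem this family is universal.

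Near the strict transform of $z_i$ use the coordinate $w=1/(t_ig_i)$. Modulo $w^2$, the map is
\[
\Big[\,Q_i+w\Big(P_0+\sum_{j\ne i}t_jg_j(z_i)Q_j\Big)\Big].
\]
By \eqref{eqXi}, a family lifts to $X$ if and only if $\Xi\equiv0\bmod w^2$ at each $z_i$, and the lift is then unique. The constant term gives $Q_i=(T-\alpha_i)^2$. By \eqref{eqdXi}, the linear term then gives $F_i=0$.
\end{proof}

In these coordinates $\cN_d$ is the smooth locus $\alpha_1=\dots=\alpha_d$ in $U$. Translation of $T$ splits off a factor $\A^1$ from $U$.

\begin{lemma}\label{cover}
If $d\le4$, every $f\in\cM_d$ lies in $\cU_v$ for general $v$.
\end{lemma}

\begin{proof}
The parameterization $(l,m)\mapsto l^5m$ shows that an irreducible curve in $D$ other than an $L_w$ has degree $\ge5$. Hence the image of $f$ meets only finitely many $L_v$. A general $H_v$ misses the images of the nodes and of the contracted components. It meets a given $L_w$ in a general point, so it is transverse to the components covering $L_w$. For a nonconstant component $C'$ not mapping into $D$, the divisor $\{(z,v):f(z)\in H_v\}\subset C'\times\PP^1$ is reduced, since $f(z)$ generically has distinct roots. So its fiber over a general $v$ is reduced.
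\end{proof}

\section{A desingularization in every degree}\label{sec:log}
\subsection{The logarithmic target}
Along its singular curve $\{l^6\}$, the surface $D$ is locally the product of a line and an ordinary cusp. Let $\pi:Y\to X$ be its minimal log resolution, which is $G$-equivariant. Let $D_0$ be the strict transform of $D$, let $D_1,D_2,D_3$ be the successive exceptional divisors, and put $\partial Y=\sum D_i$. Then
\begin{equation}\label{eqdisc}
K_Y=\pi^*K_X+D_1+2D_2+4D_3,\qquad \pi^*D=D_0+2D_1+3D_2+6D_3.
\end{equation}
The surface $D_3$ is a $\PP^1$-bundle over $\{l^6\}$, on which $D_0,D_1,D_2$ cut three disjoint $G$-invariant sections. Hence the bundle is trivial. It has a $G$-invariant projection $j:D_3\to\PP^1$ sending these sections to $0,1,\infty$.

Put $\Omega^{\log}_Y=\Omega_Y(\log\partial Y)$, and let $\mu:\Omega_Y^{\log}\to\mathfrak g^*\otimes\cO_Y$ be dual to the action map.

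\begin{lemma}\label{moment}
The map $\mu$ is an isomorphism off $D_3$. At each point of $D_3$, its kernel is the fiber of the line subbundle $\mathcal L=j^*\Omega_{\PP^1}(\log\{0,1,\infty\})$ of $\Omega_Y^{\log}|_{D_3}$.
\end{lemma}

\begin{proof}
The determinant of $\mathfrak g\otimes\cO_X\to T_X$ is an anticanonical section vanishing on $D$, so its divisor is $D$. By \eqref{eqdisc}, the divisor of $\det\mu$ is $\pi^*D-K_{Y/X}-\partial Y=D_3$. This divisor is smooth and reduced, so $\mu$ has corank exactly one at each of its points. Finally, $\mu$ kills $\mathcal L$ because $j$ is $G$-invariant.
\end{proof}

\subsection{Obstruction of a logarithmic map}
\begin{proposition}\label{unobs}
For every logarithmic map $f:C\to(Y,\partial Y)$ of genus zero over a logarithmic point, the map $df:H^1(C,T_C^{\log})\to H^1(C,f^*T_Y^{\log})$ is surjective.
\end{proposition}

\begin{proof}
Let $\xi\in H^0(f^*\Omega_Y^{\log}\otimes\omega_C)$ have image zero in $H^0(\Omega_C^{\log}\otimes\omega_C)$. By Serre duality we must show that $\xi=0$.

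Since $H^0(\omega_C)=0$, we have $\mu(\xi)=0$. By Lemma \ref{moment}, $\xi$ vanishes on each component not mapped into $D_3$, and takes values in $f^*\mathcal L\otimes\omega_C$ on the others. Consider a component in $D_3$ on which $j\circ f$ is nonconstant. At its general point, $f^*\mathcal L\to\Omega_C^{\log}$ is the ordinary differential of $j\circ f$, which is injective. So $\xi$ vanishes on this component too.

Let $C'$ be a connected component of the union of the remaining components. It maps into one fiber of $j$, so $f^*\mathcal L|_{C'}$ is trivial. Moreover, $\xi$ vanishes at the nodes joining $C'$ to the rest of $C$. Thus $\xi|_{C'}\in H^0(C',\omega_{C'})=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thmA}}
Let $\beta$ be the curve class on $Y$ with degree $d$ on $\pi^*\cO_X(1)$ and degree zero on $D_1,D_2,D_3$. Then $\beta\cdot D_0=2d$. We define $\cK_d$ as the stack of basic stable logarithmic maps to $(Y,\partial Y)$ of genus zero and class $\beta$, with $2d$ markings of contact order $(1,0,0,0)$ along $(D_0,\dots,D_3)$. By \cite{AC14,GS13} it is a proper Deligne--Mumford stack, finite over the corresponding stack of ordinary stable maps. In particular its coarse space is projective. With its logarithmic structure, it represents stable logarithmic maps over fine saturated logarithmic schemes.

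\begin{proof}[Proof of Theorem \ref{thmA}]
(1) Along a strict small extension of Artinian logarithmic schemes, the source curve always lifts, and its lifts form a torsor under $H^1(T_C^{\log})$. The obstruction to lifting $f$ lies in $H^1(f^*T_Y^{\log})$. Changing the lift of the curve changes this obstruction through $df$. By Proposition \ref{unobs}, it vanishes for some lift. Hence $\cK_d$ is logarithmically smooth.

(2) By (1) and \cite{Kat89}, $\cK_d$ is toroidal, and the locus $\cK_d^\circ$ with trivial logarithmic structure is dense. This locus parameterizes maps $f:\PP^1\to X$ for which $f^*D$ is a reduced divisor, together with an ordering of that divisor. Indeed, such maps automatically avoid $\operatorname{Sing}D$.

Composing with $\pi$, forgetting the markings and stabilizing gives a proper morphism $[\cK_d/\fS_{2d}]\to\cM_d$. It identifies $[\cK_d^\circ/\fS_{2d}]$ with an open substack $\cM_d^\circ$. A general member of any component of $\cM_d$ has smooth domain and meets the open orbit \cite[Lemma 4.7]{FGP19}, so it is free. Over the locus of free maps the evaluation morphism is smooth, so the preimage of $D$ in the universal curve is reduced. By generic smoothness, $\cM_d^\circ$ is dense.

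(3) The barycentric subdivision is the sequence of star subdivisions at the barycenters of the cones, in order of decreasing dimension. Here the barycenter is the sum of the primitive ray generators. The construction is compatible with face maps and with automorphisms of cones. It therefore defines a projective birational toroidal modification of $[\cK_d/\fS_{2d}]$ (see \cite[\S4]{ACMW17}). The new cones are simplicial, so the coarse space has finite quotient singularities. By (2), exactly one of its connected components maps birationally onto $\bM_d$.
\end{proof}

\begin{remark}
The proof of (1) uses only that the complement of the open orbit is an anticanonical divisor whose singularities form an ordinary cuspidal edge. It applies unchanged to the Mukai--Umemura threefold \cite{MU83}.
\end{remark}

\section{Singularities along covers of non-free lines}\label{sec:sing}
\subsection{The normal cone}
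Let $n\in\{0,1\}$ and $e=d-n\ge3$. Let $\Gamma_0$ be the locus of degree $d$ covers of non-free lines. Let $\Gamma_1$ be the closure of the locus of degree $d-1$ covers of a non-free line with a free line attached.

Choose a coordinate $z$ on $\PP^1$ and take $g_j=1/(z-z_j)$ for $j\le e$. If $n=1$, take $z_d=\infty$ and $g_d=z$. Translating $T$, we work on the slice $\alpha_1=0$ of $U$. Near its general point, $\Gamma_n$ is given by
\[
\alpha_2=\dots=\alpha_e=b=c=0,\qquad\text{and also}\quad t_d=0,\ \alpha_d=-a\quad\text{if }n=1.
\]
It is smooth there, of codimension $n+1$. The cover of the line is the function
\[
x=a+\sum_{j\le e}\frac{t_j}{z-z_j}.
\]
At a general point, $a$ and $t_1,\dots,t_e$ are nonzero and $x$ has distinct zeros $r_1,\dots,r_e$.

\begin{lemma}\label{cone}
Over a neighborhood of a general point of $\Gamma_n$, the blow-up of $\cM_d$ along $\Gamma_n$ is smooth. Its exceptional divisor is smooth over $\Gamma_n$, with fiber
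\[
\{[s]\in\PP^{e-1}: s_k^2=m(r_k)\text{ for all $k$, for some polynomial $m$ of degree}\le n\}.
\]
\end{lemma}

\begin{proof}
Put $I=(\alpha_2,\dots,\alpha_e,b)$ and, for $i\le e$,
\[
\kappa_i=a\alpha_i^2+b\alpha_i+\sum_{j\le e,\,j\ne i}\frac{t_j(\alpha_i-\alpha_j)^2}{z_i-z_j}.
\]
If $n=0$, solve $F_1=0$ for $c$. If $n=1$, solve $F_1=F_2=F_d=0$ for $c,t_d,\alpha_d$; the Jacobian is $\pm a^4(z_1-z_2)\neq0$. The solutions for $c$ and, if $n=1$, for $t_d$ lie in $I^2$. There remain $e-n-1$ equations, all in $I^2$. Modulo $I^3$ they say that the $\kappa_i$ are the values at the $z_i$ of a polynomial of degree $\le n$.

To diagonalize these quadrics, set
\[
y=-\frac b2+\sum_{j\le e}\frac{t_j\alpha_j}{z-z_j},\qquad
w=\sum_{j\le e}\frac{t_j\alpha_j^2}{z-z_j},\qquad s_k=y(r_k).
\]
If all $s_k$ vanish, then $y/x$ has no poles, so it equals its value $\alpha_1=0$ at $z_1$. Hence the $s_k$ form a basis of $I/I^2$. The identity
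\[
w-y^2/x=(x\alpha_i^2-2y\alpha_i+w)-(y-\alpha_ix)^2/x
\]
shows that $w-y^2/x$ is regular at $z_i$, with value $\kappa_i$. Comparing poles, this function differs by a constant from
\[
\varphi_\sigma=-\sum_k\frac{\sigma_k}{x'(r_k)(z-r_k)},\qquad\text{where }\sigma_k=s_k^2.
\]
Now let $\sigma\in\CC^e$ be arbitrary. If a polynomial $l$ of degree $\le n$ agrees with $\varphi_\sigma$ at $z_1,\dots,z_e$, then $m=(l-\varphi_\sigma)x$ is a polynomial of degree $\le n$ with $m(r_k)=\sigma_k$. Conversely, such an $m$ gives such an $l$, namely $\varphi_\sigma+m/x$. So the initial forms define the variety in the statement.

At a point of this variety at most $n$ of the $s_k$ vanish. A nonzero linear relation among the $m(r_k)$ involves at least $n+2$ of them. Hence the variety is a smooth complete intersection of $e-n-1$ quadrics. The assertions about the blow-up follow from the Jacobian criterion.
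\end{proof}

A general point of $\Gamma_n$ has no automorphisms, because $e\ge3$. So the lemma also describes the coarse space.

\subsection{The intersection of the two components}
\begin{proposition}\label{branches}
For $d\ge2$, the two components of $\cM_d$ meet exactly in the locus $\Gamma_0$ of covers of non-free lines. For $d\ge3$, the variety $\bM_d$ has $2^{d-1}-1$ analytic branches at a general point of $\Gamma_0$. In particular it is not normal.
\end{proposition}

\begin{proof}
Covers of free lines are unobstructed, so they lie on only one component. For $d\ge3$ and $n=0$, the fiber in Lemma \ref{cone} consists of the $2^{d-1}$ points $[\pm1:\dots:\pm1]$. So $\cM_d$ has $2^{d-1}$ branches, and exactly one of them is the smooth stack $\cN_d$. As $\Gamma_0$ is irreducible, it lies in both components.

For $d=2$, a double cover $f$ of a line with normal bundle $\cO(1)\oplus\cO(-1)$ has obstruction space $H^1(f^*\cO(-1))=\CC$, so its tangent space has dimension $5$. The stack $\cM_2$ has the expected dimension $4$, so it is a local complete intersection. Being generically reduced, it is reduced. Since $\cN_2$ is smooth, $f$ lies on the other component too.
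\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} for $d\ge5$]
Near a general point of $\Gamma_1$ we have $\cM_d=\bM_d$. By Lemma \ref{cone}, it is there a local complete intersection which is smooth off the codimension two locus $\Gamma_1$. Hence it is normal. The blow-up $\varpi$ along $\Gamma_1$ is a resolution. Its exceptional divisor $E$ is a family of smooth intersections of $e-2$ quadrics in $\PP^{e-1}$, where $e=d-1$. These curves have genus $1+2^{e-3}(e-4)\ge1$. The fibers of $\varpi$ have dimension $\le1$, so $R^1\varpi_*\cO$ surjects onto $R^1\varpi_*\cO_E\ne0$. Thus the singularity is not rational, and so it is not a quotient singularity.

A small morphism is finite over the general point of a codimension two subvariety. By normality, a small desingularization would be an isomorphism over the general point of $\Gamma_1$. This is impossible.
\end{proof}

\section{Small desingularizations}\label{sec:small}
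\subsection{A linear model}
Let $d\in\{3,4\}$, and write $U=\A^1\times U'$ with $U'=\{\sum\alpha_i=0\}$. The part of $U'$ over $\bM_d$ is the closure $U''$ of $\{\alpha\ne0\}$. Let $\Pi=\PP^{d-2}\times\overline M_{0,d}$, where $\PP^{d-2}$ has coordinates $u_i$ with $\sum u_i=0$. Substitute
\[
\alpha=\rho u,\qquad b=\rho b',\qquad c=\rho^2c'
\]
in \eqref{eqF} and divide by $\rho^2$. With products taken coordinatewise in $\CC^d$, we get
\begin{equation}\label{eqPhi}
\rho u^3+au^2+b'u+c'+\sum_jt_jv_j=0,\qquad v_j=\big(\lambda_{ij}(u_i-u_j)^2\big)_i,
\end{equation}
where $\lambda_{ij}=g_j(z_i)$ and the $j$-th entry of $v_j$ is zero. The left side is linear in $(\rho,a,b',c',t)$. It defines a map $\Phi$ between vector bundles on $\Pi$ of ranks $d+4$ and $d$. Let $K$ be the zero scheme of $\Phi$ in the total space of the source.

Let $B=\{\alpha=b=c=0\}\subset U'$ be the space of triples $(a,t,z)$. Since $1$ and $u$ are independent, $b'$ and $c'$ are determined by the other coordinates. So $K$ is closed in $\mathrm{Bl}_0\CC^{d-1}\times B$. Therefore $K\to U'$ is projective, and it is an isomorphism over $\alpha\ne0$. Its fiber over a point of $B$ is
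\begin{equation}\label{eqfib}
\Big\{[u]:au^2+\sum t_jv_j\in\langle1,u\rangle\Big\}.
\end{equation}
Let $e_m\in\PP^{d-2}$ be the point where all $u_i$ with $i\ne m$ are equal. At $e_m$, the vectors $u^2$ and $v_j$ ($j\ne m$) lie in $\langle1,u\rangle$, but $v_m$ does not. Hence
\begin{equation}\label{eqem}
e_m\text{ lies in \eqref{eqfib} if and only if }t_m=0.
\end{equation}

For $d=3$, the vectors $1,u,u^2$ span $\CC^3$ away from the $e_m$, and $1,u,v_m$ span it at $e_m$. So $\wt K:=K$ is a rank four bundle on $\Theta:=\PP^1$. By \eqref{eqem}, the only positive-dimensional fiber of $\wt K\to U''$ is a $\PP^1$ over the point $a=t=0$ of $B$. Since $\dim U''=5$, this map is small.

\subsection{The blow-up centers for quartics}
Let $d=4$. The Klein four-group acts on the fibers of the universal curve and permutes the $z_j$ simply transitively. We choose the $g_j$ to be permuted by it, with $\sum_{i\ne j}g_j(z_i)=0$. Then
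\[
\lambda_{14}=\lambda_{23}=:\lambda_1,\qquad\lambda_{24}=\lambda_{13}=:\lambda_2,\qquad\lambda_{34}=\lambda_{12}=:\lambda_3,\qquad\lambda_{ij}=\lambda_{ji},
\]
and $\overline M_{0,4}=\PP^1$ has homogeneous coordinates $\lambda_i$ with $\sum\lambda_i=0$. Put
\[
\delta=(\delta_1,\delta_2,\delta_3)=(\lambda_2-\lambda_3,\ \lambda_3-\lambda_1,\ \lambda_1-\lambda_2).
\]
Let $h,k$ be the hyperplane classes on $\Pi=\PP^2\times\PP^1$. Then $\Phi$ is an $\fS_4$-equivariant map
\begin{equation}\label{eqbundles}
\cO(-h)\oplus\cO\oplus\cO(h)\oplus\cO(2h)\oplus\big(\CC^4\otimes\cO(-k)\big)\longrightarrow\CC^4\otimes\cO(2h).
\end{equation}
Consider the four curves $\sigma_m=\{e_m\}\times\PP^1$, and the six lines
\[
\ell_{ij}=\{u_i=u_j,\ \lambda_{im}=\lambda_{jm}\text{ for }m\ne i,j\}.
\]
Two of these lines meet only if their indices are complementary. This gives three intersection points.

\begin{lemma}\label{coker}
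The sheaf $\cQ=\operatorname{coker}\Phi$ vanishes where the $u_i$ are distinct. Up to symmetry, its remaining local forms are as follows.
\begin{enumerate}
\item If $u_1=u_2$ is the only coincidence, then $\cQ\cong\cO/(u_1-u_2,\delta_3)$.
\item If $u_1=u_2$ and $u_3=u_4$, then $\cQ\cong\cO/(u_1-u_2,\delta_3)\oplus\cO/(u_3-u_4,\delta_3)$.
\item Along $\sigma_4$, we have $\cQ\cong\cO/(\zeta,\eta^2\delta_1\delta_2\delta_3)$. Here $\zeta,\eta$ are local equations of $\sigma_4$, and $\ell_{12}=\{\zeta=\delta_3=0\}$, and similarly for $\ell_{13},\ell_{23}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of $1,u,u^2,u^3$ is the subring $\cO[u]\subset\cO^4$. By the Chinese remainder theorem, it splits according to the groups of $u_i$ which coincide at the given point.

In (1), the difference of the first two entries identifies $\cO^4/\cO[u]$ with $\cO/(u_1-u_2)$. The vectors $v_1,v_2$ map to zero, and $v_3,v_4$ map to unit multiples of $\delta_3$. In (2), the same computation applies to each pair.

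In (3), we have $\cO^4/\cO[u]=\cO^3/\langle1,u,u^2\rangle$. Put $\bar u_i=1/(u_i-u_4)$ and multiply the $i$-th entry by $\bar u_i^2$. The relations defining $\cQ$ become
\[
1,\quad\bar u,\quad\bar u^2,\quad\lambda,\quad\big(\lambda_{ij}(\bar u_i-\bar u_j)^2\big)_i\quad(j=1,2,3).
\]
The scalar product with $\delta$ identifies $\cO^3/\langle1,\lambda\rangle$ with $\cO$. Scale $u$ so that $\sum\bar u_i=3$, and write $\bar u=1+\eta\lambda+\zeta\lambda'$, where $\sum\lambda_i'=0$ and $\delta\cdot\lambda'=1$. Then $\bar u$ maps to $\zeta$. Modulo $\zeta$, the vector $\bar u^2$ maps to $-\eta^2\delta_1\delta_2\delta_3$, and the last three vectors map to $-\lambda_j\eta^2\delta_1\delta_2\delta_3$.
\end{proof}

Define $\tau:\Theta\to\Pi$ by three $\fS_4$-equivariant blow-ups:
\begin{enumerate}
\item[(i)] the three intersection points of the lines $\ell_{ij}$;
\item[(ii)] the strict transforms of the six lines, which are now disjoint;
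\item[(iii)] the pull-back of the Fitting ideal of $\cQ$.
\end{enumerate}
After (ii), the ideals in cases (1) and (2) are invertible. The ideal in case (3) is an invertible ideal times $(\zeta',\eta^2)$, where $\zeta'=\zeta/(\delta_1\delta_2\delta_3)$ and $\eta$ cut out the strict transform of $\sigma_m$. So (iii) is a weighted blow-up of four disjoint smooth curves, with weights $(2,1)$. The only singularities of $\Theta$ are four curves of $A_1$-points. The image of $\tau^*\Phi$ is locally free, so $\wt K=\ker\tau^*\Phi$ is a rank four subbundle on $\Theta$.

\begin{proposition}\label{small}
The morphism $\wt K\to U''$ is projective, birational and small.
\end{proposition}

\begin{proof}
\emph{Step 1: $\wt K\to K$ is surjective and contracts no divisor.}
Locally, $\cQ$ is a sum of at most two modules $\cO/(j_1,j_2)$. A presentation over a local ring is the sum of a minimal one, an identity map and a zero map. So $K$ is locally defined, in a vector bundle, by one equation $\beta j_1+\gamma j_2=0$ for each summand, where the $\beta$'s and $\gamma$'s are independent fiber coordinates. The bundle $\wt K$ is defined by the same equations, with $[j_1:j_2]$ regarded as a morphism from $\Theta$ to $\PP^1$.

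Over a general point of $\ell_{ij}$ or $\sigma_m$, this ratio identifies the fiber of $\tau$ with $\PP^1$. Over $\ell_{ij}\cap\sigma_m$, it maps the fiber, a chain of two rational curves, onto $\PP^1$. Over each of the three points in (i), the fiber is a plane blown up twice, and the two ratios map it birationally onto $\PP^1\times\PP^1$. Since a nonzero $(\beta,\gamma)$ determines $[j_1:j_2]$, the claim follows. It also follows that $\wt K\to U''$ is projective and birational.

\emph{Step 2: $K\to U''$ contracts no divisor.}
We have $\dim K=7$ and $\dim B=6$, and only $K_0=\{\rho=0\}\to B$ needs attention. If two of the $u_i$ coincide, then $u^3\in\langle1,u,u^2\rangle$, so $\rho$ is not identically zero on the fiber of $K\to\Pi$. By Lemma \ref{coker}, the part of $K_0$ over $\operatorname{Supp}\cQ$ therefore has dimension $\le5$.

Off $\operatorname{Supp}\cQ$, the scheme $K$ is a rank four bundle. If $\rho$ vanishes on a fiber, then the $u_i$ are distinct and $v_4\in\langle1,u,u^2\rangle$. This means that $\lambda\in\langle1,\bar u\rangle$, that is, $(u_i)$ and $(z_i)$ have the same cross-ratio. These points form an irreducible surface $\Lambda\subset\Pi$. So the rest of $K_0$ is contained in two irreducible sets of dimension six: $K|_\Lambda$, and the rank three bundle formed by $K_0$ off $\Lambda\cup\operatorname{Supp}\cQ$.

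It suffices to show that each of these sets has a point over a general point of $B$. Consider the branch of Proposition \ref{branches} with $s_k=-1$ for $k\in J$ and $s_k=1$ otherwise, where $|J|\in\{1,2\}$. In the notation of Lemma \ref{cone}, its tangent direction has $\alpha_i=(y/x)(z_i)=((y-1)/x)(z_i)$. The function $(y-1)/x$ has degree $|J|$, since its poles are the $r_k$ with $k\in J$. So these $\alpha_i$ are not all equal, and by properness the branch gives a point of $K_0$ with $u$ in this direction. If $|J|=1$, this point lies over $\Lambda$. If $|J|=2$, it does not, because functions of degrees one and two agree at no more than three points.

\emph{Step 3: fibers of dimension two.}
By Steps 1 and 2, the locus with positive-dimensional fibers has codimension $\ge3$. Each fiber of $\wt K\to U''$ injects into a fiber of $\Theta\to\PP^1$, so it has dimension $\le2$. If equality holds, it contains one of the following surfaces.
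\begin{itemize}
\item The strict transform of $\PP^2\times\{\lambda\}$. Then the image point is in $B$, and \eqref{eqem} gives $t=0$, whence $a=0$. Only $\lambda$ varies.
\item The exceptional divisor over a line, say $\ell_{12}$. Then the image point is in $B$, and $\lambda$ is fixed. By \eqref{eqem} we have $t_3=t_4=0$. At a general $u\in\ell_{12}$, condition \eqref{eqfib} determines $a$ from $t_1,t_2$.
\item The exceptional divisor over one of the three points. Then the four coordinates $\beta,\gamma$ of Step 1 vanish, in a fiber of $K\to\Pi$ of dimension six.
\end{itemize}
In each case the image points form a set of dimension $\le2$, hence of codimension $\ge5$.
\end{proof}

\subsection{The proof of Theorem \ref{thmB} for $d=3,4$}
\begin{proof}
Let $\bM^\nu$ be the normalization of $\bM_d$, and let $\bU\subset\bM^\nu$ be the open subset over $\cU_\infty$. We have constructed a small desingularization
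\[
\wt\bU=(\A^1\times\wt K)/\fS_d\longrightarrow\bU .
\]
Push forward a relatively ample divisor, and let $W$ be its closure in $\bM^\nu$. No divisor is contracted, so $\wt\bU$ is the relative $\operatorname{Proj}$ of $\mathcal R=\bigoplus_{m\ge0}\cO(mW)$ over $\bU$.

Every line bundle on the smooth locus of $\bM^\nu$ is $\mathrm{SL}_2$-linearizable, so $\mathcal R$ is $G$-equivariant. By Lemma \ref{cover}, the translates of $\bU$ cover $\bM^\nu$. Hence $\mathcal R$ is finitely generated, and $\wt\bM_d=\operatorname{Proj}\mathcal R$ is covered by translates of $\wt\bU$. It is a $G$-equivariant small desingularization of $\bM_d$.
\end{proof}

\subsection{Intersection cohomology of $\bM_4$}
Put $\wt\bM=\wt\bM_4$. It is a rational homology manifold, so smallness gives $IH^*(\bM_4,\mathbb Q)=H^*(\wt\bM,\mathbb Q)$.

\begin{lemma}\label{tate}
The Hodge numbers $h^{i,j}(\wt\bM)$ vanish for $i\ne j$.
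\end{lemma}

\begin{proof}
The Hodge--Deligne polynomials of $\wt\bM$ and of its fixed locus under the diagonal torus agree modulo that of $\CC^*$. Both spaces are projective with quotient singularities, so their cohomology is pure. It therefore suffices to prove the assertion for each fixed component $F$.

An irreducible invariant curve of degree $\le4$ in $X$ spans at most a $\PP^4$, so two coordinates $a_i$ vanish on it. Linear sections of $X$ of codimension two are curves, so there are finitely many such invariant curves. Thus the fixed locus in $\bM_4$ consists of isolated points, and of curves parameterizing four given lines attached to a varying contracted curve. Let $Z\supset F$ be an irreducible component of its preimage in $\wt\bM$. After a translation we can study $Z$ in $\wt K$.

The set \eqref{eqfib} is the zero locus of a section of $T_{\PP^2}(1)$, so it is $\PP^2$ or a union of points, lines and conics. Together with Step 1 above, this shows that all components of fibers of $\wt K\to U''$ are rational. Along a fixed curve in $\bM_4$, we have $t=0$, and $a,b,c,\alpha$ are constant. Its preimage in $K$ is then either the zero section or finitely many curves $\{u\}\times\PP^1$.

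So $Z$ is either $\Theta/\fS_4$, or unirational of dimension $\le2$. In the first case $F=Z$, since $Z$ is the locus where the four lines all equal one $L_v$ and meet at its point on $\{l^6\}$, and the stabilizer of $v$ fixes this locus pointwise. In the second case $F$ is $Z$, a point, or a fixed curve of a nontrivial torus action on a unirational surface, hence a rational curve. All these varieties have only classes of type $(i,i)$.
\end{proof}

We now localize with a Koszul complex, following the method of Akyildiz and Carrell \cite{AC89}. Let $\partial$ be the vector field of the unipotent subgroup fixing $0\in\PP^1$. This subgroup moves a general $v$ to $\infty$. By Lemma \ref{cover}, all zeros of $\partial$ therefore lie in $\wt\bU$. Contraction with $\partial$ makes the reflexive differentials $\Omega^{[\bullet]}$ into a complex which is exact off these zeros. So it has the same hypercohomology on $\wt\bM$ and on $\wt\bU$.

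The diagonal torus acts trivially on $H^j(\wt\bM,\Omega^{[i]})$. It scales the fibers of $N=\cO\oplus\wt K$ with weight one, and $\partial$ has weight one. Comparing equivariant Euler characteristics and using Lemma \ref{tate}, we obtain
\begin{equation}\label{eqkos}
\sum_ib_{2i}(\wt\bM)q^i=\frac1{24}\sum_{g\in\fS_4}\phi(g),\qquad
\phi(g)=\operatorname{tr}\big(g\mid\chi(\Theta,\Lambda_{-q}\Omega_\Theta\otimes\Lambda_{-q^2}N^*\otimes\operatorname{Sym}_qN^*)\big).
\end{equation}
Here $\Theta$ is regarded as a smooth orbifold, with stabilizer $\mu_2$ along four curves.

\begin{proof}[Proof of Corollary \ref{corIP}]
By the orbifold Riemann--Roch theorem \cite{Kaw79}, $\phi(g)$ is a sum over the fixed components $Z$ of the local lifts of $g$. If $\nu$ is the normal bundle of $Z$, the summand is
\[
\int_Z\operatorname{td}(Z)\,\frac{\operatorname{ch}_g\Lambda_{-q}\Omega_\Theta\cdot\operatorname{ch}_g\Lambda_{-q^2}N^*}{\operatorname{ch}_g\Lambda_{-1}\nu^*\cdot\operatorname{ch}_g\Lambda_{-q}N^*}.
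\]
We divide all summands by $(1+q)^8$ and express them in $r=q/(1+q)^2$. After rescaling Chern roots by $(1-q)/(1+q)$, a root $x$ with eigenvalue $\pm1$ contributes the following factor, to the order needed:
\begin{align*}
T_Z&:\ 1+\tfrac12x+\tfrac{1-4r}{12}x^2,& N_+&:\ 1-rx+\tfrac r2x^2-\tfrac{r(1+2r)}6x^3,\\
\nu_-&:\ \tfrac12+\tfrac{1-4r}4x,& N_-&:\ 1-2r+r(1-4r)x-\tfrac r2(1-4r)^2x^2.
\end{align*}

\emph{The bundles.}
Let $A_{ij}$, $E_{ij}$, $S_m$ be the total transforms of the exceptional divisors of (i), (ii), (iii), where $A_{12}=A_{34}$ and so on. Let $A,E,S$ be the sums of these three, six and four divisors. Differences of entries map $\tau^*\cQ$ onto $\bigoplus\cO_{E_{ij}+A_{ij}}(2h)$. By Lemma \ref{coker}, the kernel is a line bundle on the divisors $2S_m$. On $S_m$ it is the pull-back of the $\zeta'$-direction $\mathcal B_m$ of the normal bundle of the center of (iii). The $\eta$-direction has degree $-1$, and $\mathcal B_m$ has degree $1-3=-2$.

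Write $[x]$ for the class of $\cO(x)$, and $\epsilon_{ij}$ for the sign of the exchange of $i$ and $j$. Then \eqref{eqbundles} gives, equivariantly,
\begin{equation}\label{eqN}
\begin{split}
N={}&2+[-h]+[h]+[2h]+\CC^4\otimes([-k]-[2h])\\
&+\sum\epsilon_{ij}[2h]\big(1-[-E_{ij}-A_{ij}]\big)+\sum\mathcal B_m\big(1-[-2S_m]\big).
\end{split}
\end{equation}
A blow-up with exceptional divisor $R$, normal directions $\nu_i$ and weights $w_i$ adds $[R]-1+\sum\nu_i([-w_iR]-1)$ to the tangent class. This determines $T_\Theta$. The nonzero intersection numbers are
\[
h^2k=1,\quad A^3=3,\quad E^3=6,\quad E^2A=E^2h=S^2E=-6,\quad S^3=4,\quad S^2k=-2.
\]
Let $p_i$ and $n_i$ be the power sums of the Chern roots of $T_\Theta$ and $N$. Then $p_1=3h+2k-2A-E-2S$ and $n_1=-6h-4k+2A+E+2S$, and
\begin{gather*}
(p_1^3,\,p_1^2n_1,\,p_1n_1^2,\,n_1^3)=(-2,-18,92,-274),\\
(p_1p_2,\,n_1p_2,\,p_1n_2,\,n_1n_2)=(-38,110,8,-22),\qquad(p_3,n_3)=(28,14).
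\end{gather*}

\emph{The fixed loci.}
We follow the eigenspaces of $g$ in $\Pi$ through (i)--(iii), and restrict \eqref{eqN}. Two surfaces occur.
\begin{itemize}
\item For $(12)$, the surface $E_{12}$. On it the nonzero products are $E^2=1$ and $Eh=S^2=-1$. We have $c_1=h-2E-2S$, $c_2=5$ and $\nu=[E]$. The bundle $N_-$ is trivial of rank one, and $N_+$ has $(n_1,n_2)=(E-4h+2S,\,1)$.
\item For $(12)(34)$, the strict transform $\Sigma$ of $\{u_1+u_2=0\}$. On it the nonzero products are $hk=1$ and $A^2=E^2=-2$. We have $c_1=2h+2k-A-E$, $c_2=8$ and $\nu=[h-A]$. The bundle $N_+$ has rank three and $(n_1,n_2)=(A-2h-2k,\,2)$. The bundle $N_-$ has $(n_1,n_2)=(A+E-4h-2k,\,4)$.
\end{itemize}
The table lists all components. An entry such as $+^3(-2)$ denotes an eigenbundle with eigenvalue $+1$, rank $3$ and degree $-2$; omitted degrees are zero. We write $\omega=e^{2\pi i/3}$ and $\lambda^-=(1,-1,0)$. A row marked $*$ also occurs with conjugate eigenvalues, and the last column includes these conjugates. The $\mu_2$-curves and $\mu_2$-points are counted with weight $\frac12$. The tangent degree is $\frac32$ for a fiber of $S_m$, it is $1$ for the curve marked $\dagger$, and it is $2$ for the other curves.

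{\footnotesize
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l|l}
g&Z&\nu&N&\text{total}\\\hline
1&\Theta&&&\frac34+\frac{35}2r+71r^2+30r^3\\
&\text{four $\mu_2$-curves}&-^2(-1)&+^5(-3)&\frac14+\frac52r\\\hline
(12)&E_{12}&&&\frac14r(1-2r)(13+24r)\\
&\text{a fiber of }E_{34}&-^2(-1)&+^4,-(-1)&\frac18\\
&\text{a line in }A_{12}&-^2(-1)&+^5(-1)&\frac18+\frac34r\\
&\{u_1=u_2\}\times\lambda^-\ \dagger&-^2&+^3(-2),-^2(-2)&\frac18(1-2r)(1-2r+8r^2)\\
&\text{fibers of $S_3,S_4$ over }\lambda^-&-^2(-\frac12)&+^3(-1),-^2&\frac14(1-2r)^2(1+4r)\\
&\text{a point of $A_{12}$, two $\mu_2$-points}&-^3&+^4,-&\frac14(1-2r)\\
&(1,-1,0,0)\times\lambda^-&-^3&+,-^4&\frac18(1-2r)^4\\\hline
(12)(34)&\Sigma&&&\frac12-r+6r^2-22r^3+28r^4\\
&(1,1,-1,-1)\times\PP^1&-^2(-2)&+^5(-2)&\frac32r\\
&\text{a line in }A_{12}&-^2(-2)&+^3,-^2&r(1-2r)^2\\
&\text{two points of }A_{12}&-^3&+^4,-&\frac14(1-2r)\\
&\text{a point in each of }A_{13},A_{14}&-^3&+^3,-^2&\frac14(1-2r)^2\\\hline
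(123)&\text{two points }*&\omega,\omega,\bar\omega&+^2,\omega,\omega,\bar\omega&\frac23(1-r)(1-2r)(1-3r)\\
&\text{a fiber of }S_4\ *&\omega^{\oplus2}(-\frac12)&+^3(-1),\omega,\bar\omega&\frac1{12}(1-3r)(1+18r+8r^2)\\
&\text{a $\mu_2$-point }*&\omega,-\omega,-&+^3,\omega,\bar\omega&\frac14(1-2r)(1-3r)\\\hline
(1324)&\text{two points }*&-^2,i&+^2,-,i,-i&\frac12(1-4r+2r^2)\\
&\text{a point of }A_{12}\ *&-,i,i&+^2,-,i,-i&r(1-4r+2r^2)\\
&\text{two points}&-,i,-i&+^3,-^2&\frac12(1-2r)^3
\end{array}
\]}

Adding the rows gives the following values.
\[
\begin{array}{c|c|l}
g&\text{class size}&\phi(g)/(1+q)^8\\\hline
1&1&1+20r+71r^2+30r^3\\
(12)&6&1+2r+r^2-14r^3+2r^4\\
(12)(34)&3&1+3r^2-18r^3+28r^4\\
(123)&8&1-4r+5r^2-6r^3\\
(1324)&6&1-4r+3r^2-2r^3
\end{array}
\]
By \eqref{eqkos}, the Poincar\'e polynomial of $\wt\bM$ is $(1+q)^8(1-r+6r^2-7r^3+4r^4)$ with $q=t^2$. Expanding gives the stated polynomial.
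\end{proof}

\begin{remark}
By Proposition \ref{branches}, every desingularization of $\bM_3$ has three points over a general point of $\Gamma_0$. So the injectivity asserted in the proof of \cite[Corollary 5.1]{Chu19} does not hold there. The polynomial given in that corollary is nevertheless correct. For $d=3$, the traces in the analogue of \eqref{eqkos} are $(1+q)^6$ times $1+4r$, $\frac12\big((1-2r)+(1-2r)^3\big)$ and $(1-2r)(1-3r)$. Their average over $\fS_3$ is $1+3q+8q^2+10q^3+8q^4+3q^5+q^6$.
\end{remark}

\end{document}
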